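\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Ddb}{{\mathbb D}}
\newcommand{\Edb}{{\mathbb E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp characterizations of noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a tracial subalgebra $A$ of a finite von Neumann algebra $M$, closed in $M$ for the $L^2$-norm, is a noncommutative $H^\infty$ algebra as soon as $A+A^*$ is dense in $L^4(M)$, or the trace on $A$ has only one normal state extension of finite entropy. Both conditions are best possible in the Orlicz scale, even in combination and even for commutative $M$. The closedness hypothesis cannot be omitted. The $L^4$ criterion also holds without a trace.
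\end{abstract}

\maketitle

\section{Introduction}

It has been known since the 1960's that much of the theory of $H^\infty$ of the disk follows from a single density condition, and that many of the classical theorems in turn force this condition \cite{Ho,SW,HR}. Arveson \cite{Ar} carried the condition over to operator algebras, and Blecher and Labuschagne \cite{BL} proved that most of the classical equivalences survive. Here we determine how far two of their characterizations may be weakened.

Except in Section 6, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. A weak* closed unital subalgebra $A$ of $M$ is {\em tracial} if the $\tau$-preserving conditional expectation $\Phi$ onto $\D=A\cap A^*$ is multiplicative on $A$. It is a {\em noncommutative $H^\infty$ algebra} if, in addition, $A+A^*$ is weak* dense in $M$. Put $A_0=A\cap\ker\Phi$. A {\em representing density} for $A$ is an element $g\in L^1(M)_+$ with $\tau(ga)=\tau(a)$ for all $a\in A$. One says that $A$
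\begin{itemize}
\item is {\em $\tau$-maximal}, if $A=\{x\in M:\tau(xA_0)=0\}$,
\item satisfies {\em $L^p$-density}, if $A+A^*$ is norm dense in $L^p(M)$,
\item has the {\em unique normal state extension property}, if $1$ is its only representing density.
\end{itemize}
By the main theorem of \cite{BL}, the noncommutative $H^\infty$ algebras are singled out among tracial subalgebras by factorization, by logmodularity, by Szeg\"o's theorem, and by each of the following (we keep the labels used there):
\begin{itemize}
\item[(e)] $A$ is $\tau$-maximal and has the unique normal state extension property,
\item[(f)] $A$ satisfies $L^2$-density and has the unique normal state extension property.
\end{itemize}
Like weak* density itself, these conditions test $A$ against elements which are merely integrable. We ask how much integrability may be assumed of the test elements.

Let $A_\infty$ be the closure of $A$ in $M$ for the $L^2$-norm. This is a tracial subalgebra with the same $\D$ and $\Phi$, and it equals $A$ if $A$ is $\tau$-maximal or a noncommutative $H^\infty$ algebra \cite[Theorem 4.4 and the proof of Corollary 4.7]{BL}. We say that $g\in L^1(M)_+$ has {\em finite entropy} if $\tau(g\log g)<\infty$. Our main result is:

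\begin{theorem}\label{main}
For a tracial subalgebra $A$ of $M$, the following are equivalent:
\begin{itemize}
\item[(a)] $A$ is a noncommutative $H^\infty$ algebra,
\item[(b)] $A=A_\infty$, and $A$ satisfies $L^4$-density,
\item[(c)] $A=A_\infty$, and $1$ is the only representing density of finite entropy.
\end{itemize}
If the requirement $A=A_\infty$ is deleted from {\rm (b)} or {\rm (c)}, what remains still implies that $A_\infty$ is a noncommutative $H^\infty$ algebra.
\end{theorem}

Thus (c) weakens both halves of (e), while (b) makes no reference to state extensions. To say in what sense this is optimal, call $\Psi:[0,\infty)\to[0,\infty)$ a {\em Young function} if it is convex and unbounded, with $\Psi(0)=0$. We say that $A$ satisfies {\em $\Psi$-density} if for all $x\in M$ and $\lambda>0$ there is a $y\in A+A^*$ with $\tau(\Psi(\lambda|x-y|))\le1$. This is density in $M$ for the Luxemburg norm of $\Psi$. For a Young function $\Theta$, we say that $A$ satisfies {\em $\Theta$-uniqueness} if $1$ is the only representing density $g$ with $\tau(\Theta(g))<\infty$.

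\begin{theorem}\label{sharp}
For Young functions $\Psi$ and $\Theta$, the following are equivalent:
\begin{itemize}
\item[(i)] for every $(M,\tau)$, each $\tau$-maximal tracial subalgebra satisfying both $\Psi$-density and $\Theta$-uniqueness is a noncommutative $H^\infty$ algebra,
\item[(ii)] $\displaystyle\liminf_{t\to\infty}\frac{\Psi(t)}{t^4}>0$ \ or \ $\displaystyle\limsup_{t\to\infty}\frac{\Theta(t)}{t\log t}<\infty$.
\end{itemize}
When {\rm (ii)} fails, there is a counterexample with $M$ commutative and $\D=\Cdb1$.
\end{theorem}

For instance, take $\Psi(t)=t^4/\log(e+t)$ and $\Theta(t)=t\log^2(e+t)$. We obtain a $\tau$-maximal algebra which satisfies $L^p$-density for every $p<4$, has no representing density other than $1$ in any $L^q$ with $q>1$, and is not a noncommutative $H^\infty$ algebra.

The closest earlier work is commutative, with $\D=\Cdb1$. An example of Hoffman and Rossi \cite{HR} shows that $L^3$-density does not suffice, and the sufficiency of the exponent $4$ in that setting is due to Nakazi \cite{Na}. Theorem \ref{sharp} closes the gap between these exponents. Nakazi's statement is made for $A$ itself, but some hypothesis like $A=A_\infty$ is needed. Indeed we show in Section 5, using crescents like those of Akeroyd \cite{Ak}, that no $\Psi$-density condition suffices on its own. In particular $A_\infty$ may be a noncommutative $H^\infty$ algebra when $A$ is not, which answers a question in \cite[Section 6]{BL}. The use of exponentials of elements of $A$, as in our proof for (c), goes back in the commutative case to \cite{HR} and to K\"onig (see \cite{BK}); the noncommutative theory has generally avoided them \cite{BL2}. At the end of the paper we prove the $L^4$ criterion for an arbitrary faithful normal state.

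We write $[{\mathcal S}]_p$ for the closure of a set ${\mathcal S}$ in $L^p(M)$, so that $A_\infty=[A]_2\cap M$. Also $\re x=(x+x^*)/2$, and $x_\pm$ are the positive and negative parts of a selfadjoint $x$. The contractive extension of $\Phi$ to $L^p(M)$ is again denoted by $\Phi$.

\section{Consequences of $L^4$-density}

Let $A$ be a tracial subalgebra, and put $H^p=[A]_p$ and $H^p_0=[A_0]_p$. Then $H^p=L^p(\D)+H^p_0$, and $\Phi$ vanishes on $H_0^p$ and on $(H^p_0)^*$. The spaces $H_0^2$, $L^2(\D)$ and $(H^2_0)^*$ are mutually orthogonal. From this and H\"older's inequality,
\begin{equation}\label{facts}
H^4H^4\subset H^2,\qquad H^2\cap(H^2)^*=L^2(\D),\qquad \tau(f^4)=0\quad(f\in H^4_0).
\end{equation}
The first lemma is the familiar argument of M. Riesz and Bochner for even exponents.

\begin{lemma}\label{riesz}
If $A$ satisfies $L^4$-density, then $L^4(M)=H^4\oplus(H^4_0)^*$, and the associated projection $P$ onto $H^4$ has norm at most $9$.
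\end{lemma}

\begin{proof}
Let $f=u+iv\in H^4_0$, with $u,v$ selfadjoint. Taking real parts in $\tau(f^4)=0$ gives
$$\tau(u^4)+\tau(v^4)=4\tau(u^2v^2)+2\tau(uvuv)\le6\|u\|_4^2\|v\|_4^2 .$$
Hence $\|v\|_4\le3\|u\|_4$, and $\|f\|_4\le4\|\re f\|_4$. If $f,g\in H^4_0$ and $w=f+g^*$, then $\re w=\re(f+g)$ and $\im w=\re(-i(f-g))$. Thus $\|f\pm g\|_4\le4\|w\|_4$, and so $\|f\|_4\le4\|w\|_4$. Finally, if $\xi=d+w$ with $d\in L^4(\D)$, then $d=\Phi(\xi)$, whence $\|w\|_4\le2\|\xi\|_4$ and $\|d+f\|_4\le9\|\xi\|_4$. The sum $H^4+(H^4_0)^*$ is therefore direct and closed, and it contains $A+A^*$.
\end{proof}

The next proof normalizes the solution of a Toeplitz equation by the diagonal, much as in \cite[Theorem 4.6]{BL}. The point is that a solution in $L^4$ makes any appeal to state extensions unnecessary.

\begin{theorem}\label{four}
If $A$ satisfies $L^4$-density, then $A_\infty$ is a noncommutative $H^\infty$ algebra.
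\end{theorem}

\begin{proof}
Fix a selfadjoint $x\in M$ with $\|x\|\le1$. For $0<t<1/18$ put $b_t=1+tx$. The operator $f\mapsto P(b_tf)$ on $H^4$ is within $9t$ of the identity. Hence there is a $k_t\in H^4$ with
$$P(b_tk_t)=1,\qquad \|k_t-1\|_4\le18t .$$
The first relation implies that $b_tk_t\in(H^4)^*$. By (\ref{facts}), the positive element
$$q_t=k_t^*b_tk_t=(b_tk_t)^*k_t$$
lies in $H^2$, and therefore in $L^2(\D)$.

Let $b_t^{1/2}k_t=u_tq_t^{1/2}$ be the polar decomposition, and set $a_t=b_t^{-1/2}u_t$. Then $\|a_t\|\le2$ and $k_t=a_tq_t^{1/2}$, and $a_t=a_ts_t$ where $s_t\in\D$ is the support of $q_t$. For $\epsilon>0$ the element $d_\epsilon=(q_t^{1/2}+\epsilon)^{-1}$ lies in $\D$, and $k_td_\epsilon\to a_t$ in $L^2(M)$ as $\epsilon\to0$. Since $k_td_\epsilon\in H^2$ and $b_tk_td_\epsilon\in(H^2)^*$, we obtain $a_t\in A_\infty$ and $b_ta_t\in A_\infty^*$. Consequently
\begin{equation}\label{quot}
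xa_t=t^{-1}(b_ta_t-a_t)\in A_\infty^*+A_\infty .
\end{equation}

As $t\to0$ we have $q_t\to1$ in $L^2(M)$, and hence also $q_t^{1/2}\to1$. Thus $a_t-1=a_t(1-q_t^{1/2})+(k_t-1)$ tends to $0$ in $L^2(M)$ and, being bounded, in the weak* topology. By (\ref{quot}), $x$ is in the weak* closure of $A_\infty+A_\infty^*$.
\end{proof}

\section{Extensions of finite entropy}

In this section $A$ is a tracial subalgebra whose only representing density of finite entropy is $1$. We begin with the standard duality between entropy and the exponential.

\begin{lemma}\label{dual}
For every selfadjoint $x\in M$ there are $a_j\in A$, $j\in\Ndb$, such that $\Phi(a_j)$ is selfadjoint and $y_j=\re a_j-x$ satisfies
$$\|y_j\|_1\le 2/j,\qquad \tau(e^{jy_j})\le4,\qquad \|(y_j)_+\|_2\le3/j .$$
\end{lemma}

\begin{proof}
The function $F(y)=\tau(e^y-1-y)$ is nonnegative and convex on $M_{sa}$, and bounded on bounded sets. So is
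$$G(y)=\inf\{F(y+\re a-x):a\in A\}.$$
We claim that $G(0)=0$. Let $\ell$ be a subgradient of $G$ at $0$, so that
\begin{equation}\label{sub}
G(0)+\ell(y)\le G(y)\le F(y-x),\qquad y\in M_{sa}.
\end{equation}
As $G$ is constant on $\re A$, the functional $\ell$ vanishes there. By (\ref{sub}), $\rho=\tau+\ell$ satisfies
$$\rho(y)\le\tau(e^y)+c,\qquad y\in M_{sa},$$
for some constant $c$. Taking $y=-sz$ with $z\ge0$ and letting $s\to\infty$, we see that $\rho$ is positive. For a projection $p$ and $s>0$ we get $s\rho(p)\le1+e^s\tau(p)+c$. Hence $\rho(p)\to0$ as $\tau(p)\to0$, and $\rho$ is normal. Thus $\rho=\tau(g\,\cdot)$ for a representing density $g$. With $g_n=\min(\max(g,1),n)$ and $y=\log g_n$, we find that $\tau(g\log g_n)\le2+c$. So $g$ has finite entropy, and therefore $g=1$ and $\ell=0$. Now (\ref{sub}) with $y=x$ proves the claim.

Applying the claim to $jx$, we find $a_j\in A$ with $F(jy_j)\le1$. Subtracting $i\Phi(\im a_j)$ makes $\Phi(a_j)$ selfadjoint without changing $y_j$. Since $|s|\le e^s-s$ for real $s$, we have $\|jy_j\|_1\le2$, and then $\tau(e^{jy_j})\le4$. The last estimate follows from $s_+^2\le2e^s$.
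\end{proof}

We have no control over $\im a_j$. The next lemma removes this difficulty by passing to the semigroups $e^{ta_j}$.

\begin{lemma}\label{semi}
Let $x\in M$ be selfadjoint, with $\|x\|\le1$. For $0<t\le1$ there are $f_t\in A_\infty$ and selfadjoint $W_t\in M$ such that
$$\re f_t\le W_t,\qquad \tau(\re f_t)\ge\tau(x),\qquad \|f_t\|_2\le3,$$
and $\|W_t\|\le e^2$, $\|W_t-x\|_1\le6t$.
\end{lemma}

\begin{proof}
Take $a_j$ and $y_j$ from Lemma \ref{dual}, and put $v_j=\im a_j$ and $S_j(t)=e^{ta_j}\in A$ for $0\le t\le1$. By the Lie product formula, $S_j(t)$ is the norm limit of $(e^{tx/n}e^{ty_j/n}e^{itv_j/n})^n$. Let $2\le p<j$, and define $r$ by $1/r=1/p-1/j$. H\"older's inequality gives
$$\|S_j(t)\|_p\le\|e^{tx}\|_r\,\|e^{ty_j}\|_j\le4^{1/j}\|e^{tx}\|_r ,$$
where we used $\tau(e^{tjy_j})\le\tau(e^{jy_j})^t$. In particular,
\begin{equation}\label{lp}
\|S_j(t)\|_p\le4^{1/j}e,\qquad \limsup_j\|S_j(t)\|_2^2\le\tau(e^{2tx}).
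\end{equation}
Since $\Phi$ is multiplicative on $A$ and $\Phi(a_j)$ is selfadjoint, $\tau(S_j(t))$ is real, and
\begin{equation}\label{mean}
\tau(S_j(t))=\tau(e^{t\Phi(a_j)})\ge1+t\tau(x+y_j).
\end{equation}
Expanding $\|S_j(t)-1\|_2^2$, we deduce that
\begin{equation}\label{near}
\limsup_j\|S_j(t)-1\|_2^2\le\tau(e^{2tx}-1-2tx)\le9t^2 .
\end{equation}

The derivative of $S_j^*S_j$ is $2S_j^*(x+y_j)S_j$, and $2\re S_j\le1+S_j^*S_j$. Therefore
\begin{equation}\label{upper}
\re S_j(t)\le1+tW_j(t)+\int_0^tS_j(s)^*(y_j)_+S_j(s)\,ds,
\end{equation}
where $W_j(t)=t^{-1}\int_0^tS_j(s)^*xS_j(s)\,ds$. By (\ref{lp}) with $p=4$, the last term of (\ref{upper}) tends to $0$ in $L^1(M)$. Also $\limsup_j\|W_j(t)\|_p\le e^2$ for all $p<\infty$. By (\ref{lp}), (\ref{near}) and Fatou's lemma,
$$\limsup_j\|W_j(t)-x\|_1\le\frac1t\int_0^t(e+1)\,3s\,ds\le6t .$$

Fix $t$, and pass to a subsequence along which $S_j(t)\to S_t$ and $W_j(t)\to W_t$ weakly in $L^2(M)$. Each $L^p$-norm is weakly lower semicontinuous on $L^2(M)$. Hence $\|S_t\|_p\le e$ and $\|W_t\|_p\le e^2$ for all $p<\infty$, and so also for $p=\infty$. Thus $S_t\in[A]_2\cap M=A_\infty$. The remaining assertions, for $f_t=(S_t-1)/t$, follow by passing to the limit in (\ref{mean})--(\ref{upper}) and in the last display.
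\end{proof}

\begin{theorem}\label{entropy}
If $1$ is the only representing density of finite entropy for a tracial subalgebra $A$, then $A_\infty$ is a noncommutative $H^\infty$ algebra.
\end{theorem}

\begin{proof}
We check (f) for $A_\infty$. Let $x,f_t,W_t$ be as in Lemma \ref{semi}, and note that $W_t\to x$ weak* as $t\to0$. If $f\in[A]_2$ is a weak cluster point of $(f_t)$ as $t\to0$, then $\re f\le x$ and $\tau(\re f)\ge\tau(x)$. Hence $\re f=x$, which proves $L^2$-density.

If $g$ is any representing density for $A_\infty$, then
$$\tau(x)\le\tau(\re f_t)=\tau(g\re f_t)\le\tau(gW_t)\longrightarrow\tau(gx).$$
The same holds for $-x$, so that $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds then $A=A_\infty$, and no nonzero element of $L^1(M)$ annihilates $A+A^*$. This gives (b) and (c). The rest is Theorems \ref{four} and \ref{entropy}.
\end{proof}

\section{Generic representing measures}

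We now prove Theorem \ref{sharp}. The counterexample will come from Baire's theorem, applied to the representing measures for the origin of an infinite polydisk. Both thresholds arise from a problem in one complex variable. Call a bounded complex random variable $\zeta$ {\em admissible} if
$$\Edb\,\zeta=1,\qquad \Edb\,\zeta^k=0\quad(k\ge2).$$
Equivalently, $\Edb F(\zeta)=L(F)$ for all polynomials $F$, where $L(F)=F(0)+F'(0)$. We need admissible variables with real part close to $1$. The duality used to find them is in the spirit of the work of K\"onig and Cole on conjugate functions (see \cite{Ga}).

\begin{lemma}\label{entire}
Let $\Gamma:\Cdb\to[0,\infty)$ be continuous. Suppose that $\re L(F)\le0$ for every entire $F$ with $\re F\le\Gamma$. Then the infimum of $\Edb\,\Gamma(\zeta)$ over admissible $\zeta$ is $0$.
\end{lemma}

\begin{proof}
For $R\ge4$, the probability measure $(1+2R^{-1}\cos\theta)\,d\theta/2\pi$ on the circle $z=Re^{i\theta}$ represents $L$. So $\re F\mapsto\re L(F)$ is a positive functional on the real parts of polynomials on the disk $|z|\le R$. By the Hahn--Banach theorem it has a positive extension to the continuous functions on that disk, whose value at $\Gamma$ is
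$$\sup\{\re L(F):F\text{ a polynomial},\ \re F\le\Gamma\text{ on }|z|\le R\}.$$
This extension is the law of an admissible variable.

If the lemma fails, there are therefore an $\epsilon>0$ and polynomials $F_R$, with $F_R(0)$ real, such that $\re L(F_R)\ge\epsilon$ and $\re F_R\le\Gamma$ on $|z|\le R$. Let $K$ be the maximum of $\Gamma$ on $|z|\le4$. Carath\'eodory's inequality gives $|F_R'(0)|\le(K-F_R(0))/2$, and so $-K\le F_R(0)\le K$. By the Borel--Carath\'eodory theorem, the $F_R$ are bounded on each compact set as $R\to\infty$. A subsequence converges locally uniformly to an entire $F$ with $\re F\le\Gamma$ and $\re L(F)\ge\epsilon$, a contradiction.
\end{proof}

\begin{lemma}\label{gauges}
Let $\Psi$ be a Young function and $\lambda>0$. The hypothesis of Lemma \ref{entire} holds for
\begin{itemize}
\item[(a)] $\Gamma(z)=\Psi(\lambda|\re z-1|)$, if $\liminf_{t\to\infty}t^{-4}\Psi(t)=0$,
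\item[(b)] $\Gamma(z)=\Psi(\lambda(\re z-1)_\pm)$, if $\liminf_{t\to\infty}t^{-1}\log(1+\Psi(t))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be entire, with $\re F\le\Gamma$.

(a) \ Write $G(z)=F(1+z)=\sum c_kz^k$. For $k\ge1$ and $r>0$, Carath\'eodory's inequality gives $|c_k|r^k\le2(\Psi(\lambda r)-\re c_0)$. Thus $c_k=0$ for $k\ge4$. For each real $u$, the polynomial $v\mapsto\re G(u+iv)$ is bounded above. Its cubic coefficient $\im c_3$ must vanish, and its quadratic coefficient $-\re c_2-3u\re c_3$ must be nonpositive for every $u$. Hence $c_3=0$ and $\re c_2\ge0$. Also $\re c_0\le\Gamma(1)=0$. Since $L(F)=G(-1)+G'(-1)=c_0-c_2$, we are done.

(b) \ Put $G(z)=F(1\pm z)$, so that $\re G(z)\le\Psi(\lambda(\re z)_+)$. Then $\re G\le0$ on the left half-plane, and the Herglotz representation shows that $|G(z)|\le C|z|^2$ for $\re z\le-1$. By the Borel--Carath\'eodory theorem, $\max_{|z|\le r_j}|G|\le e^{o(r_j)}$ for some sequence $r_j\to\infty$. The Phragm\'en--Lindel\"of principle for a half-plane needs this growth condition only along a sequence of radii, and it shows that $G(z)/(z+2)^2$ is bounded on $\re z\ge-1$. So $G$ is a polynomial. As its real part is bounded above on a half-plane, its degree is at most $1$. Thus $L(F)=F(1)$, and $\re F(1)\le0$.
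\end{proof}

Let $X=\overline{\Ddb}^{\Ndb}$, and let ${\mathcal A}$ be the closure in $C(X)$ of the polynomials in the coordinates $z_1,z_2,\dots$. Let ${\mathcal R}$ be the set of Borel probability measures $\mu$ on $X$ with $\int a\,d\mu=a(0)$ for all $a\in{\mathcal A}$. This is a compact metrizable space in the weak* topology. By a {\em real polynomial} we mean a real-valued polynomial in finitely many of the $z_k$ and $\bar z_k$.

\begin{lemma}\label{perturb}
Let $U\subset{\mathcal R}$ be open and nonempty, and let $x$ be a real polynomial. There is a constant $C>0$ with the following property. For any admissible $\zeta,\eta$, there are $\mu\in U$ and $a\in{\mathcal A}$ such that $a(0)=\int x\,d\mu$, and $x-\re a$ has under $\mu$ the law of
$$w_+(1-\re\zeta)+w_-(\re\eta-1),$$
where $w$ is a real random variable with $|w|\le C$.
\end{lemma}

\begin{proof}
Fix $\mu_0\in U$. By the Stone--Weierstrass theorem we may choose $n$ so that $x$ involves only the first $n$ coordinates, and so that $U$ contains every member of ${\mathcal R}$ whose marginal on $\overline{\Ddb}^n$ is close enough to that of $\mu_0$. Let $\nu$ be the image of the latter marginal under $z\mapsto rz$, and let $m$ be Haar measure on the torus ${\mathbb T}^n$. Put $\kappa=(1-\epsilon)\nu+\epsilon m$, with $r<1$ so near to $1$ and $\epsilon>0$ so small that every $\mu\in{\mathcal R}$ with marginal $\kappa$ lies in $U$. Note that $\kappa$ represents evaluation at $0$.

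Project $x$ orthogonally, in real $L^2(\kappa)$, onto the closure of the real parts of analytic polynomials in $n$ variables. The projection is a limit of terms $\re p_j$ with $p_j(0)$ real. Since $\kappa\ge\epsilon m$, the $p_j$ converge in $H^2({\mathbb T}^n)$ to some $f$, and hence converge uniformly on the support of $\nu$. So the projection is $\re f$, and $w=x-\re f$ satisfies
\begin{equation}\label{orth}
\int wz^\alpha\,d\kappa=0\qquad\text{for all multi-indices }\alpha\ge0 .
\end{equation}
If $|\alpha|$ exceeds the degree of $x$, the conjugate of (\ref{orth}) reads
$$\frac\epsilon2\,\hat f(\alpha)=(1-\epsilon)\int w\bar z^\alpha\,d\nu=O(r^{|\alpha|}).$$
Thus the Taylor series of $f$ converges absolutely on $\overline{\Ddb}^n$. Hence $f\in{\mathcal A}$, and $w$ is bounded. Take $C>\sup|w|$.

Let $Z$ have law $\kappa$ and be independent of $(\zeta,\eta)$. Put $Y=w_+(Z)\zeta-w_-(Z)\eta$, and choose $c>0$ with $|cY|\le1$. Let $\mu$ be the law of $(Z,cY,0,0,\dots)$. We have $\Edb(Y\,|\,Z)=w(Z)$, and $\Edb(Y^k\,|\,Z)=0$ for $k\ge2$. By (\ref{orth}), $\mu$ annihilates every nonconstant analytic monomial. So $\mu\in{\mathcal R}$, and hence $\mu\in U$. The function $a=f+c^{-1}z_{n+1}$ has the required properties; the equality $f(0)=\int x\,d\mu$ comes from (\ref{orth}) with $\alpha=0$.
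\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $t^4\le C(1+\Psi(t))$, then $\Psi$-density implies $L^4$-density. If $\Theta(t)\le C(1+t\log^+t)$, then $\Theta$-uniqueness excludes all representing densities of finite entropy other than $1$. So (ii) implies (i), by Theorem \ref{main}.

Suppose that (ii) fails, and let $\Theta^*(s)=\sup_{t\ge0}(st-\Theta(t))$. Choose $t_j\to\infty$ with $\Theta(t_j)\ge jt_j\log t_j$, and put $s_j=j\log t_j$. By convexity $\Theta(t)\ge s_jt$ for $t\ge t_j$, and so $\Theta^*(s_j)\le s_jt_j=s_je^{s_j/j}$. Hence $\Theta^*$ is a Young function to which Lemma \ref{gauges}(b) applies. Lemma \ref{gauges}(a) applies to $\Psi_1(t)=\Psi(t)+t^2$.

Let ${\mathcal Q}$ be a countable set of real polynomials which is dense in $C_{\Rdb}(X)$. For $x\in{\mathcal Q}$ and $j\in\Ndb$, let $O_{x,j}$ be the set of $\mu\in{\mathcal R}$ for which there is an $a\in{\mathcal A}$ with
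$$\int\Psi_1(j|x-\re a|)\,d\mu<1 .$$
Let $O'_{x,j}$ be the set of $\mu\in{\mathcal R}$ for which there is an $a\in{\mathcal A}$ with
$$\Big|a(0)-\int x\,d\mu\Big|<\frac1j,\qquad\int\Theta^*(j(x-\re a)_+)\,d\mu<1 .$$
These sets are open. To see that they are dense, fix a nonempty open $U$, take $C$ from Lemma \ref{perturb}, and put $\lambda=jC$. Since $w_+w_-=0$, the two integrals involving $x-\re a$, for the $\mu$ and $a$ of that lemma, are at most
$$\Edb\,\Psi_1(\lambda|\re\zeta-1|)+\Edb\,\Psi_1(\lambda|\re\eta-1|)$$
and
$$\Edb\,\Theta^*(\lambda(\re\zeta-1)_-)+\Edb\,\Theta^*(\lambda(\re\eta-1)_+)$$
respectively. By Lemmas \ref{entire} and \ref{gauges}, either quantity may be made less than $1$.

Next, the set
$$V=\Big\{\mu\in{\mathcal R}:\int\log|z_1-\tfrac12|\,d\mu<\log\tfrac12\Big\}$$
is open, by upper semicontinuity. It is not empty: give $z_1$ the law $\frac14\delta_{1/2}+(1-\frac14P_{1/2})\,d\theta/2\pi$, where $P_{1/2}\le3$ is the Poisson kernel, and let the other coordinates vanish. By Baire's theorem, some $\mu\in V$ lies in all the sets $O_{x,j}$ and $O'_{x,j}$.

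Let $M=L^\infty(\mu)$ and $\tau=\int\cdot\,d\mu$, and let $A$ be the weak* closure of ${\mathcal A}$. Then $\tau$ is multiplicative on $A$, so $A$ is tracial with $\D=\Cdb1$. Every element of $M$ is a bounded a.e.\ limit of continuous functions, so $C(X)$ is dense in $M$ for the Luxemburg norm of $\Psi_1$. Thus $A$ satisfies $\Psi_1$-density, and hence both $\Psi$-density and $L^2$-density. Suppose that $g$ is a representing density with $\int\Theta(g)\,d\mu<\infty$. With $a$ as in the definition of $O'_{x,j}$, Young's inequality gives
$$\int xg\,d\mu\le\re a(0)+\int g\,(x-\re a)_+\,d\mu\le\int x\,d\mu+\frac1j\Big(2+\int\Theta(g)\,d\mu\Big).$$
So $\int xg\,d\mu\le\int x\,d\mu$ for all $x\in{\mathcal Q}$, and then for all $x\in C_{\Rdb}(X)$. Hence $g=1$.

The larger algebra $A_\infty$ inherits $\Psi$-density and $\Theta$-uniqueness. By $L^2$-density, $[A]_2$ is the orthogonal complement of $A_0^*$; and $(A_\infty)_0\subset[A_0]_2$. It follows that $A_\infty$ is $\tau$-maximal. However, $\mu\in V$ means that $a=z_1-\frac12$ violates Jensen's inequality $\log|\tau(a)|\le\tau(\log|a|)$, which holds in every noncommutative $H^\infty$ algebra with $\D=\Cdb1$ \cite{La}. So $A_\infty$ is the desired counterexample.
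\end{proof}

\section{The passage from $A$ to $A_\infty$}

Akeroyd \cite{Ak} showed that the polynomials may be dense in the Hardy spaces of a crescent. We use a very thin crescent, with its cusps at infinity.

\begin{theorem}\label{crescent}
For every Young function $\Psi$ there is a tracial subalgebra of a commutative $M$ which satisfies $\Psi$-density, but is not a noncommutative $H^\infty$ algebra.
\end{theorem}

\begin{proof}
Let $\gamma:\Rdb\to(0,1]$ be smooth, even, and decreasing on $[0,\infty)$. Put
$$G=\{w=u+iv:0<u<\gamma(v)\},$$
and let $\omega$ be harmonic measure for $G$ at $w_0=\gamma(0)/2$. The standard estimate for a narrow channel \cite[Theorem IV.6.1]{GM} gives $\omega\{|v|\ge n+1\}\le Ce^{-\pi/\gamma(n)}$, with $C$ absolute. So we may choose $\gamma$ such that $\int\Psi(e^{|v|})\,d\omega<\infty$.

Let $M=L^\infty(\omega)$, and let $A$ be the weak* closed span of the functions $e^{-tw}$, $t\ge0$. Since $\int e^{-tw}\,d\omega=e^{-tw_0}$, this is a tracial subalgebra. The Poisson measure of $w_0$ on the imaginary axis gives the same integrals. It is absolutely continuous with respect to $\omega$, and differs from $\omega$. Thus $A+A^*$ is not weak* dense.

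Suppose that a functional on $M$ is continuous for the Luxemburg norm of $\Psi$, and annihilates $A+A^*$. We must show that it is zero, and we may assume that it is selfadjoint. The norm of $\chi_E$ tends to $0$ with $\omega(E)$, so the functional is given by a real measure $\nu\ll\omega$. The functions $\min(e^{|v|},n)$ have bounded norms, so $\int e^{|v|}\,d|\nu|<\infty$. Hence $t\mapsto\int e^{-tw}\,d\nu$ is analytic for $|\im t|<1$. It vanishes for $t\ge0$, and therefore for all real $t$. Integrating against $e^{tz}$ over a half-line, we obtain
$$\int\frac{d\nu(w)}{w-z}=0$$
for $\re z<0$ and for $\re z>1$. By analytic continuation this holds on both components of $\Cdb\setminus\overline G$. It follows that
$$U(z)=\int\log\Big|\frac{w-z}{w+1}\Big|\,d\nu(w)$$
is constant on each component. We have $U(-1)=0$. Also $U(R)-U(-R)\to0$ as $R\to\infty$, since $|w-R|/|w+R|\to1$ uniformly on $\overline G$. So $U=0$.

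The Walsh--Lebesgue theorem \cite[Theorem 6.3.3]{Ra} states that if $K\subset\Cdb$ is compact with finitely many complementary components, then the real parts of rational functions with poles off $K$, together with the functions $\log|\cdot-z|$ for $z\notin K$, span a dense subspace of $C_{\Rdb}(\partial K)$. Apply this to the image $K$ of $\overline G\cup\{\infty\}$ under $w\mapsto1/(w+1)$. The image of $\nu$ annihilates all these functions, and so $\nu=0$.
\end{proof}

{\bf Remark.} Take $\Psi(t)=e^t-1$. Then $A$ satisfies $L^p$-density for all $p<\infty$. By Young's inequality, a representing density of finite entropy defines a functional which is continuous for the Luxemburg norm, and so it equals $1$. Thus the hypothesis $A=A_\infty$ cannot be removed from (b) or (c) of Theorem \ref{main}. Moreover $A_\infty$ is a noncommutative $H^\infty$ algebra, although $A$ is not.

\section{General von Neumann algebras}

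Now let $M$ be a von Neumann algebra with a faithful normal state $\varphi$, and let $\Phi$ be a $\varphi$-preserving conditional expectation onto a von Neumann subalgebra $\D$. Let $A$ be a weak* closed subalgebra containing $\D$, on which $\Phi$ is multiplicative, and put $A_0=A\cap\ker\Phi$. Following \cite{Ar}, $A$ is {\em subdiagonal} if $A+A^*$ is weak* dense, and {\em maximal subdiagonal} if moreover no larger algebra is subdiagonal for $\Phi$. Versions of (f) are known when $A$ is invariant under the modular group $(\sigma_t)$ of $\varphi$ \cite{La2,LX}. We do not assume such invariance.

We use Haagerup's spaces $L^p(M)$ \cite{Te}, and write $\varphi=\tr(h\,\cdot)$. Recall that $L^p(\D)=[\D h^{1/p}]_p$, and that $xh^{1/p}\mapsto\Phi(x)h^{1/p}$ extends to a contraction on $L^p(M)$ \cite[Section 2]{JX}. Here {\em $L^4$-density} will mean that $A+A^*$ is dense in $M$ for the norm
$$\|xh^{1/4}\|_4+\|h^{1/4}x\|_4 .$$
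For a trace this is the earlier notion. Set $B=\{x\in M:\varphi(A_0x)=0\}$, a weak* closed space containing $A$.

\begin{theorem}\label{general}
If $A$ satisfies $L^4$-density, then $B$ is a maximal subdiagonal algebra. Hence $A$ is maximal subdiagonal if and only if it satisfies $L^4$-density and $A=B$.
\end{theorem}

\begin{proof}
We first show that $B$ is a modular invariant algebra, adapting an argument of Ji, Ohwada and Saito \cite{JOS}. Let $S=J\Delta^{1/2}$ be the closure of $xh^{1/2}\mapsto x^*h^{1/2}$, so that $J\xi=\xi^*$. By H\"older's inequality and $L^4$-density, $(A+A^*)h^{1/2}$ is a core for $S$. In particular there is an orthogonal decomposition
$$L^2(M)=[A_0h^{1/2}]_2\oplus L^2(\D)\oplus[A_0^*h^{1/2}]_2 .$$
Let $E_+$ and $E_-$ be the projections onto the first and last summands. On the core we have $E_\mp S=SE_\pm$. Hence $E_\mp S\subset SE_\pm$, and taking adjoints, $E_\pm S^*\subset S^*E_\mp$. It follows that $E_\pm$ commute with $\Delta=S^*S$, and then that $JE_+=E_-J$. Thus
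$$K_0:=[A_0h^{1/2}]_2=[h^{1/2}A_0]_2,\qquad K:=[Ah^{1/2}]_2=[h^{1/2}A]_2 .$$
By definition $B=\{x:xh^{1/2}\in K\}$, and $B_0:=B\cap\ker\Phi=\{x:xh^{1/2}\in K_0\}$. The right-hand descriptions of $K$ and $K_0$ now give $BK\subset K$, $BK_0\subset K_0$ and $B_0K\subset K_0$. So $B$ is an algebra and $B_0$ is an ideal in it, whence $\Phi$ is multiplicative on $B$. Both $B$ and $B_0$ are $\sigma_t$-invariant. Also, $E_-S\subset SE_+$ shows that
\begin{equation}\label{adj}
y\in M,\quad yh^{1/2}\in K^*\quad\Longrightarrow\quad y\in B^* .
\end{equation}

Put $H^p=[Bh^{1/p}]_p$ and $H^p_0=[B_0h^{1/p}]_p$, so that $H^2=K$. Gaussian averages over $(\sigma_t)$ form a weak* dense set of analytic elements $x$ of $B$ with $\sigma_z(x)\in B$ for all $z\in\Cdb$, and $h^{1/p}x=\sigma_{-i/p}(x)h^{1/p}$. The same is true for $B_0$. Hence $H^p=[h^{1/p}B]_p$ and $H^p_0=[h^{1/p}B_0]_p$. Therefore $H^pH^p\subset H^{p/2}$ and $H_0^pH_0^p\subset H_0^{p/2}$ for $p=2,4$, and (\ref{facts}) holds with $\tr$ in place of $\tau$. Moreover $(H^4_0)^*=[B_0^*h^{1/4}]_4$ is annihilated by $\Phi$, and $H^4+(H^4_0)^*$ contains the dense set $(A+A^*)h^{1/4}$. The proof of Lemma \ref{riesz} now applies word for word.

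Take $x$ and $b_t$ as in the proof of Theorem \ref{four}, and solve $P(b_tk_t)=h^{1/4}$ in $H^4$. As there, $k_t\to h^{1/4}$, $b_tk_t\in(H^4)^*$, and $q_t=k_t^*b_tk_t\in L^2(\D)$. Again $k_t=a_tq_t^{1/2}$, where $\|a_t\|\le2$ and $a_t=a_ts_t$, with $s_t\in\D$ the support of $q_t$. We have $k_tL^4(\D)\subset K$ and $b_tk_tL^4(\D)\subset K^*$. The closure of $q_t^{1/2}L^4(\D)$ is $s_tL^2(\D)$, which contains $s_th^{1/2}$. Hence $a_th^{1/2}\in K$ and $b_ta_th^{1/2}\in K^*$. So $a_t\in B$, and $b_ta_t\in B^*$ by (\ref{adj}). As in (\ref{quot}), $xa_t\in B+B^*$.

The modulus is norm continuous on $L^4(M)$ \cite{Ko}, so $q_t^{1/2}=|b_t^{1/2}k_t|\to h^{1/4}$. Thus
$$(a_t-1)h^{1/4}=a_t(h^{1/4}-q_t^{1/2})+(k_t-h^{1/4})\longrightarrow0,$$
and the bounded family $(a_t)$ tends weak* to $1$. Hence $B+B^*$ is weak* dense. Any algebra $C\supset A$ on which $\Phi$ is multiplicative satisfies $\varphi(A_0C)=0$, so $B$ is maximal.

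For the last assertion, note that every functional on $M$ which is continuous for the norm defining $L^4$-density is normal. So every subdiagonal algebra satisfies $L^4$-density, and if it is maximal then it equals $B$.
\end{proof}

{\bf Closing Remark.} By Theorem \ref{sharp}, the exponent in Theorem \ref{general} cannot be lowered. Our proof of Theorem \ref{entropy} does use the trace. We have not determined whether it has an analogue for general states, with relative entropy in place of $\tau(g\log g)$.

\end{document}
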